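\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\U{\mathcal{U}}
\newcommand\W{\mathcal{W}}
\newcommand\KK{\mathcal{K}}
\newcommand\alg{\mathrm{alg}}
\newcommand\adm{\leq_{\mathrm{a}}}
\newcommand\str{\leq_{\mathrm{s}}}
\newcommand\tp{\operatorname{tp}}

\begin{document}

\begin{abstract}
We construct a stable differential field of characteristic $0$ whose derivation is non-zero and whose underlying field is not algebraically closed. The construction assumes the geometric Lang conjecture, a proof of which was recently announced. We also prove, unconditionally, that the algebraic closure of a differential field of characteristic $0$ without the strict order property is generated over that field by constants.
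\end{abstract}

\title{Stable Differential Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Macintyre proved that infinite $\omega$-stable fields are algebraically closed \cite{Mac}, and Cherlin--Shelah did the same for superstable fields \cite{ChSh}. These theorems led to the conjecture that an infinite stable field must be separably closed. The conjecture has been verified for large fields \cite{JTWY}, for strongly stable fields \cite{JY} and in positive characteristic \cite{CFTY}. Very recently, Conant, Freitag, Terry, Tran, Walsberg and Ye gave a counterexample in characteristic $0$ \cite{new}. Their argument rests on the geometric Lang conjecture, a proof of which has been announced by OpenAI, see \cite[Theorem 3.4]{new}.

Their counterexample is a pure field, and it leaves the conjecture open for fields that remain stable when equipped with a non-zero derivation. To our knowledge, every such field found so far in characteristic $0$ is algebraically closed. This holds for differentially closed fields, which are $\omega$-stable by Blum \cite{Blum}, and for the examples of Hrushovski--Itai \cite{HI}. Fornasiero--Terzo add a generic derivation to any algebraically bounded field \cite{FT}, but a stable algebraically bounded field is again algebraically closed \cite{FKM}.

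A derivation imposes a real constraint. We show that once the strict order property is excluded, the field and its constants have the same absolute Galois group. For instance, any derivation of the field of \cite{new} with constants $\Q^\alg$ produces the strict order property. Our main result is that the constraint can be met, so the conjecture fails for differential fields as well.

\begin{theorem*}\leavevmode
\begin{enumerate}
\item Let $(K,\partial)$ be a differential field of characteristic $0$ without the strict order property, and let $C$ be its field of constants. Then $K^\alg=KC^\alg$.
\item Assume the geometric Lang conjecture. There is a stable differential field $(K,\partial)$ of characteristic $0$, with $\partial\neq 0$, such that
\begin{enumerate}
\item $K$ is Hilbertian, and in particular not algebraically closed;
\item every linear system $\partial Y=GY$ over $K$ has a fundamental matrix in $K$.
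\end{enumerate}
\end{enumerate}
\end{theorem*}

Part \textit{(1)} is Theorem \ref{T:constants}. Part \textit{(2)} is Theorem \ref{T:main}. It is obtained by amalgamation in the style of Hrushovski \cite{Hru93}, and the main step is the embedding property of Proposition \ref{P:embedding}. We do not settle the corresponding question for automorphisms of infinite order; Remark \ref{R:aut} explains where the proof stops.

Admissible extensions, and the idea that the geometric Lang conjecture makes them a source of stable fields, are due to \cite{new}. Section \ref{S:adm} concerns pure fields. We prove its statements in the form we need, but they may overlap with the stability proof in \cite{new} and we claim no novelty for them. The use of fibred powers to extract uniformity from Lang's conjectures goes back to Caporaso--Harris--Mazur \cite{CHM}.

\subsection{Notation and Preliminaries}
All fields have characteristic $0$ and all tuples are finite. We write $K\perp_F L$ when $K$ and $L$ are linearly disjoint over $F$, and we use the tower property of this relation freely. If $(K_0,F_0)\prec(K,F)$ is an elementary extension of pairs of fields, then $K_0\perp_{F_0}F$ and $K/K_0$ is regular. By Frayne's theorem, a model of the theory of $M$ embeds elementarily in an ultrapower of $M$. For an elementary extension of $M$ the embedding can be taken over $M$.

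\section{General Results}
This section does not use the geometric Lang conjecture. The first lemma combines two classical ideas: the definition of $\Z$ in $(\C(t),d/dt)$ through logarithmic derivatives, and the chain condition on principal ideals.

\begin{lemma}\label{L:powers}
Let $(K,\partial)$ be a differential field without the strict order property, with constants $C$. Then $K^\times=C^\times\cdot(K^\times)^n$ for all $n\geq 1$.
\end{lemma}
\begin{proof}
The set $\Lambda=\{\partial x/x\mid x\in K^\times\}$ is a definable additive subgroup, so $R=\{r\in K\mid r\Lambda\subseteq\Lambda\}$ is a definable subring. For $0\neq r\in R$ the sets $r^mR$ form a uniformly definable descending chain. Hence $r^mR=r^{m+1}R$ for some $m$, and $r$ is invertible in $R$. In particular $1/n\in R$. Given $x\in K^\times$, we can therefore find $y\in K^\times$ with $\partial x/x=n\,\partial y/y$, and then $x/y^n\in C$.
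\end{proof}

\begin{theorem}\label{T:constants}
Let $(K,\partial)$ be a differential field without the strict order property, with constants $C$. Then $K^\alg=KC^\alg$, and restriction is an isomorphism between the absolute Galois groups of $K$ and $C$.
\end{theorem}
\begin{proof}
Suppose that $KC^\alg$ has a proper finite Galois extension, and let $L$ be the fixed field of a subgroup of prime order $q$. By Kummer theory, some $x\in L$ is not a $q$-th power in $L$. The field $K(x)$, with the unique derivation extending $\partial$, is interpretable in $(K,\partial)$, and its constants lie in $C^\alg$. By Lemma \ref{L:powers}, $x=cy^q$ with $c\in C^\alg$ and $y\in K(x)$. Since $C^\alg\subseteq L$, this is a contradiction. The second assertion follows because $C$ is relatively algebraically closed in $K$.
\end{proof}

\begin{corollary}
A stable differential field whose field of constants is large is algebraically closed.
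\end{corollary}
\begin{proof}
The constants are algebraically closed by \cite{JTWY}. Apply Theorem \ref{T:constants}.
\end{proof}

\section{Admissible Extensions}\label{S:adm}
A tuple $a$ is \emph{of general type over} a field $F$ if its locus over $F^\alg$ has a smooth projective model of general type. Points count as varieties of general type. An $F$-variety is \emph{admissible} if it is geometrically integral and, over $F^\alg$, has no dominant rational map to a positive-dimensional variety of general type.

\begin{definition}[{\cite[Definition 4.1 and Lemma 4.4]{new}}]
An extension $F\subseteq K$ is \emph{admissible}, written $F\adm K$, if every tuple from $K$ that is of general type over $F$ lies in $F$. Equivalently, the locus over $F$ of every tuple from $K$ is admissible.
\end{definition}

Thus $F\adm F(V)$ if and only if $V$ is admissible, and purely transcendental extensions are admissible. If $F\adm K$ then $F\adm E$ for every intermediate field $E$. A directed union of admissible extensions of $F$ is admissible.

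\begin{fact}[{\cite[Corollary 3.2, Remark 4.2, Lemmas 4.3 and 4.5, Corollary 4.6]{new}}]\label{F:basic}\leavevmode
\begin{enumerate}
\item If $a_1,\dots,a_r$ are tuples of general type over $F$ and $F\subseteq L$, then $(a_1,\dots,a_r)$ is of general type over $L$.
\item If $b$ is of general type over $F$ and $a$ is of general type over $F(b)$, then $(a,b)$ is of general type over $F$.
\item Admissible extensions are regular, and $\adm$ is transitive.
\item (Base change.) If $K\perp_FL$, then $F\adm K$ if and only if $L\adm KL$.
\item In a family of varieties over $\Q$, admissibility of the fibre is a constructible condition on the parameter.
\end{enumerate}
\end{fact}

From now on we assume the \emph{geometric Lang conjecture}: a smooth projective complex variety of general type has a non-empty Zariski open subset such that every integral closed subvariety meeting it is of general type. It enters only through the next fact.

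\begin{fact}[{\cite[Proposition 5.2]{new}}]\label{F:elementary}
The pairs of fields $(K,F)$ with $F\adm K$ form an elementary class.
\end{fact}

We also need Abramovich's fibred power theorem. Its precise form says that, for large $n$, the image of the $n$-pointed birational moduli map is of general type. We state it in terms of function fields, with $w$ generating the function field of that image. The passage from $\C$ to $k$ is by the Lefschetz principle.

\begin{fact}[{\cite[Theorem 0.1]{Abr}}]\label{F:abramovich}
Let $k$ be algebraically closed, $E/k$ finitely generated, and $X$ a geometrically integral $E$-variety of general type and positive dimension. For all large $n$ there is a tuple $w$ from $E(X^n)$, of general type over $k$, such that $E^\alg(w)$ is the fixed field in $E^\alg(X^n)$ of a finite group of birational automorphisms of $X_{E^\alg}$, acting diagonally.
\end{fact}

\begin{proposition}\label{P:local}
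If $F\adm K$ and $(K_0,F_0)\prec(K,F)$, then $K_0F\adm K$.
\end{proposition}
\begin{proof}
Let $b$ be a tuple from $K$ of general type over $K_0F$. We must show that $b$ lies in $K_0F$.

Assume first that $F$, and hence $F_0$, is algebraically closed. There is a tuple $c$ from $F$ such that $b$ is of general type over $K_0(c)$. For each $t$ in a transcendence basis of $F_0(c)/F_0$, add $t$ and a square root of $t^5-1$ to $c$. By Fact \ref{F:basic}(1,2), $c$ is now of general type over $F_0$, and $(b,c)$ is of general type over $K_0$. Since $K/K_0$ is regular, the locus $X$ of $(b,c)$ over $K_0$ is geometrically integral. If $\dim X=0$ we are done. Otherwise choose $F_0\subseteq E\subseteq K_0$, finitely generated over $F_0$, over which $X$ is defined. Take $n\geq 2$ and $w$ as in Fact \ref{F:abramovich}, with $k=F_0$.

Work in a sufficiently saturated $(K^*,F^*)\succ(K,F)$. Put $(b_1,c_1)=(b,c)$. For $2\leq i\leq n$, let $(b_i,c_i)$ be a realization of $\tp(b,c/K_0)$ whose type over $K_0$ and the earlier tuples is finitely satisfiable in $K_0$. Finite satisfiability makes the fields $K_0(b_i,c_i)$ linearly disjoint over $K_0$. So $(b_i,c_i)_{i\leq n}$ is a generic point of $X^n$, and we may view $w$ as a tuple from $K^*$. It is of general type over $F^*$, and $F^*\adm K^*$ by Fact \ref{F:elementary}. Hence $w$ lies in $F^*$.

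The finite group in Fact \ref{F:abramovich} acts faithfully on the second factor. By Galois theory, $E^\alg(X^n)=E^\alg(w,b_2,c_2)$. Therefore $b$ lies in
\[K^*\cap K_0^\alg F^*(b_2)=K_0F^*(b_2),\]
where the equality holds because $K^*/K_0$ is regular. Write $b=\rho(b_2,z)$, with $z$ from $F^*$ and $\rho$ a rational map over $K_0$. The existence of such a $z$ is a first order property of $b_2$ over $K_0b$. By finite satisfiability, some tuple $e$ from $K_0$ has the same property. As $(K,F)\prec(K^*,F^*)$, we get $b=\rho(e,z')$ with $z'$ from $F$, as required.

For general $F$, we may assume that $(K,F)\prec(K_0^\U,F_0^\U)$ for some ultrafilter $\U$. Put $k=F_0^\alg$. By Fact \ref{F:elementary} and base change, $k\adm K_0k$. Applying the first case to the ultrapower of this pair gives $K_0k^\U\adm(K_0k)^\U$, so $b$ lies in $K_0k^\U$. Now $K\perp_FF_0^\U$ and $K_0^\U\perp_{F_0^\U}k^\U$. Hence $K\perp_Fk^\U$, and so $K\cap K_0k^\U=K_0F$.
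\end{proof}

Next we compare a function field over an ultraproduct with the ultraproduct of the function fields. The tool is a Wronskian computation.

\begin{lemma}\label{L:wronskian}
Let $F$ be algebraically closed, $P\subseteq F[x]$ a subspace of dimension $r$, and $0\neq p\in F[x]$. If for every $c\in F$ some non-zero element of $P$ is divisible by $p(x+c)$, then $\deg p<r$.
\end{lemma}
\begin{proof}
Otherwise $p$ has a monic divisor $q$ of degree $r$. Choose a basis $v_1,\dots,v_r$ of $P$ consisting of monic polynomials of distinct degrees $d_1,\dots,d_r$. Let $\Delta(t)$ be the determinant of the residues of $v_1(x+t),\dots,v_r(x+t)$ modulo $q(x)$, in the basis $1,\dots,x^{r-1}$. By hypothesis $\Delta$ vanishes on $F$. The Taylor and Cauchy--Binet formulas give
\[\Delta(t)=\sum_J m_J\det\bigl(v_i^{(j)}(t)/j!\bigr)_{i\leq r,\ j\in J}.\]
Here $J$ runs over the $r$-element sets of natural numbers, $m_J\in F$, and $m_{J_0}=1$ for $J_0=\{0,\dots,r-1\}$. The term of $J$ has degree at most $\sum_id_i-\sum_{j\in J}j$. So only $J_0$ contributes in degree $\sum_id_i-\binom r2$, and its contribution is $\det\bigl(\binom{d_i}{j}\bigr)_{i\leq r,\,j<r}$. This is a non-zero multiple of the Vandermonde determinant of the $d_i$. Thus $\Delta\neq0$, a contradiction.
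\end{proof}

\begin{proposition}\label{P:rational}
Let $F=\prod_\U F_i$ be an ultraproduct of fields and $x$ a tuple of variables. Then $F(x)\adm\prod_\U F_i(x)$.
\end{proposition}
\begin{proof}
By induction, using base change and transitivity, we may assume that $x$ is a single variable. Put $K=\prod_\U F_i(x)$ and $F'=\prod_\U F_i^\alg$. As $K\perp_FF'$, we have $K\cap F'(x)=F(x)$. So by Fact \ref{F:basic}(1) we may assume that each $F_i$ is algebraically closed. If $\U$ is countably complete then $K=F(x)$, so we may also assume that it is not.

By Fact \ref{F:elementary}, $F\adm K$. Proposition \ref{P:local} and L\"owenheim--Skolem give a countable subfield $K_0\ni x$ with $K_0F\adm K$. For $c=(c_i)\in F$, the substitutions $x\mapsto x+c_i$ induce an automorphism $\tau_c$ of $K$ that preserves $F(x)$. Let $b$ be a tuple from $K$ of general type over $F(x)$. Then so is $\tau_c(b)$, and hence $\tau_c(b)$ lies in $K_0F$ for every $c\in F$.

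Let $\beta=(\beta_i)$ be a non-zero coordinate of $b$. For finite $S\subseteq K_0$, let $Y_S$ be the set of $c\in F$ such that $\tau_c(\beta)$ is a quotient of two non-zero elements of the $F$-span of $S$. The $Y_S$ form a countable directed family of internal sets covering $F$. By $\aleph_1$-saturation, $Y_S=F$ for some $S$. So for almost all $i$ there is a subspace $P_i\subseteq F_i(x)$ of dimension at most $|S|$ such that every $\beta_i(x+c)$, for $c\in F_i$, is a quotient of non-zero elements of $P_i$. After multiplying by a common denominator, $P_i\subseteq F_i[x]$. Write $\beta_i$ in lowest terms. By Lemma \ref{L:wronskian}, its numerator and denominator have degree less than $|S|$. Therefore $\beta\in F(x)$.
\end{proof}

\begin{corollary}\label{C:function-fields}
Let $F=\prod_\U F_i$, and let $f\in F[x_1,\dots,x_m,y]$ be absolutely irreducible of positive degree in $y$. Choose representatives of its coefficients to obtain polynomials $f_i$ over $F_i$. Let $V$ and $V_i$ be the corresponding hypersurfaces. Then $F(V)\adm\prod_\U F_i(V_i)$.
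\end{corollary}
\begin{proof}
Almost all $f_i$ are absolutely irreducible of the same degree in $y$. So the ultraproduct is $K[y]/(f)$, where $K=\prod_\U F_i(x)$. It is the compositum of $K$ and $F(V)$, and $K\perp_{F(x)}F(V)$. Apply Proposition \ref{P:rational} and base change.
\end{proof}

\section{Amalgamation of Differential Fields}
Let $\KK$ be the class of structures $(A,\partial,k_A)$, where $(A,\partial)$ is a differential field, $k_A$ is an algebraically closed subfield on which $\partial$ vanishes, and $k_A\adm A$. This class is elementary by Fact \ref{F:elementary}. We do not require $k_A$ to be the whole field of constants. By Theorem \ref{T:constants}, it cannot be so in our example.

\begin{definition}
Let $A\subseteq B$ be structures in $\KK$. We write $A\str B$ if $A\perp_{k_A}k_B$ and $Ak_B\adm B$.
\end{definition}

When $k_A=k_B$, this just says that $A\adm B$.

\begin{lemma}\label{L:amalgam}\leavevmode
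\begin{enumerate}
\item The relation $\str$ is transitive.
\item If $A\prec B$ are in $\KK$, then $A\str B$.
\item Let $A\str B_1$ and $A\str B_2$. Place $B_1$ and $B_2$ in an algebraically closed field so that $B_1\perp_AB_2$. Put $k_D=(k_{B_1}k_{B_2})^\alg$ and $D=B_1B_2k_D$. Then $D$, with the unique derivation extending the given ones, belongs to $\KK$, and $B_1,B_2\str D$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{(1)} Let $A\str B\str D$. The tower property gives $A\perp_{k_A}k_D$ and $B\perp_{Ak_B}Ak_D$. By base change, $Ak_D\adm Bk_D\adm D$.

\textit{(2)} Apply Proposition \ref{P:local} to $(A,k_A)\prec(B,k_B)$.

\textit{(3)} Write $k_i=k_{B_i}$. The extensions $Ak_i/A$ and $B_i/Ak_i$ are regular, so the $B_i$ can be placed as stated. The derivations extend to $B_1\otimes_AB_2$, and from there uniquely to $D$. The extension vanishes on $k_D$.

From $B_1\perp_AAk_2$ and $A\perp_{k_A}k_2$ we get $B_1\perp_{k_1}k_1k_2$. Since $B_1/k_1$ is regular, $B_1\perp_{k_1}k_D$, and hence $k_D\adm B_1k_D$. Base change of $Ak_2\adm B_2$ gives $B_1k_2\adm B_1B_2$. This extension is regular and $B_1k_D/B_1k_2$ is algebraic, so a second base change gives $B_1k_D\adm D$. Thus $D\in\KK$ and $B_1\str D$. The case of $B_2$ is symmetric.
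\end{proof}

We call $D$ the \emph{free amalgam} of $B_1$ and $B_2$ over $A$. It is unique up to isomorphism over $B_1\cup B_2$. Let $\KK_0$ be the class of $A\in\KK$ with $k_A=\Q^\alg$. It is closed under free amalgams and under unions of chains.

\begin{definition}
A structure $N\in\KK_0$ is \emph{rich} if for all countable $A,B\in\KK_0$ with $A\str N$ and $A\str B$, there is an embedding $j\colon B\to N$ over $A$ with $j(B)\str N$.
\end{definition}

\begin{lemma}\label{L:rich}
For every $A\in\KK_0$ there is a rich $N$ with $A\str N$. If $N\str N'$ are both rich, then $N\prec N'$.
\end{lemma}
\begin{proof}
Starting from $A$, build a continuous $\str$-chain $(N_\alpha)_{\alpha<\omega_1}$. Obtain $N_{\alpha+1}$ by iterated free amalgamation, so that it solves every embedding problem over a countable substructure $A'\str N_\alpha$. A countable subset of the union lies in some $N_\alpha$, so the union is rich.

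By Lemma \ref{L:amalgam}(2), every countable subset of $N$ is contained in a countable $A'\in\KK_0$ with $A'\str N$, and likewise for $N'$. By richness, the isomorphisms between such substructures of $N$ and of $N'$ form a back-and-forth system. This system contains the identity of every such $A'\str N$, so $N\prec N'$.
\end{proof}

Fix a rich $N$ and let $T$ be its complete theory. Every model of $T$ belongs to $\KK$.

\begin{proposition}\label{P:embedding}
Let $M\models T$ and $M\str B$. Then there is $M'\succ M$ with $B\str M'$.
\end{proposition}
\begin{proof}
\textit{Step 1: we may assume that $M=N^\U$ and $k_B=k_M$.} Embed $M$ elementarily in an ultrapower $M_1$ of $N$ such that $k_{M_1}/k_M$ has transcendence degree at least $|B|$. Embed $k_B$ in $k_{M_1}$ over $k_M$. Both of these fields consist of constants and are linearly disjoint from $M$ over $k_M$. So we obtain an embedding of differential fields $Mk_B\to M_1$ over $M$. Give $Mk_B$ the distinguished subfield $k_B$. Then $Mk_B\str B$, and $Mk_B\str M_1$ by Lemma \ref{L:amalgam}(2). The free amalgam $D$ of $B$ and $M_1$ over $Mk_B$ has $k_D=k_{M_1}$, and it suffices to treat $M_1\str D$.

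\textit{Step 2: $B$ is finitely generated over $M$ as a field.} Write $B=M(V)$, where $V$ is an admissible hypersurface $f(x_1,\dots,x_m,y)=0$ and $x$ is a transcendence basis. Let $g_j=\partial x_j\in M(V)$. Choosing representatives of the coefficients, we get hypersurfaces $V_i$ over $N$ and functions $g_{j,i}\in N(V_i)$. By Fact \ref{F:basic}(5), we may assume that every $V_i$ is admissible. Extend the derivation of $N$ to $N(V_i)$ by $\partial x_j=g_{j,i}$. Then $N(V_i)\in\KK_0$ and $N\str N(V_i)$.

By Lemma \ref{L:rich}, there are rich $N_i$ with $N(V_i)\str N_i$, and $N\prec N_i$. Put $M'=\prod_\U N_i$. Then $M\prec M'$ and $k_{M'}=k_M$. Corollary \ref{C:function-fields} and Fact \ref{F:elementary} give
\[B=M(V)\adm\prod_\U N(V_i)\adm M'.\]
The derivations of $B$ and $M'$ agree on $M(x)$, hence on $B$. So $B\str M'$.

\textit{Step 3: the general case.} For finite $s\subseteq B$, let $B_s=M(s\cup\partial s)$. The derivation $\partial\colon M(s)\to B_s$ extends to a derivation $\partial_s\colon B_s\to B_s$, because the characteristic is $0$. We have $M\adm B_s$, so Step 2 applies to $(B_s,\partial_s)$. It gives $M_s\succ M$ with $(B_s,\partial_s)\str M_s$ and $k_{M_s}=k_M$.

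Let $\W$ be an ultrafilter on the finite subsets of $B$ that contains $\{s\mid b\in s\}$ for each $b\in B$. Put $M'=\prod_\W M_s$. Then $M\prec M^\W\prec M'$ and $k_{M'}=k_M^\W$. The diagonal embedding $B\to B^\W$ takes values in the subfield $\prod_\W B_s$. Since $\partial_sb=\partial b$ whenever $b\in s$, it embeds $B$ in $M'$ as a differential field.

It remains to check that $B\str M'$. From $B\perp_MM^\W$ and $M\perp_{k_M}k_{M'}$ we get $B\perp_{k_M}k_{M'}$. By Lemma \ref{L:amalgam}(2), $Mk_{M'}\adm M^\W$, and so $Bk_{M'}\adm BM^\W$ by base change. Proposition \ref{P:local}, applied to the pairs of fields $(B,M)\prec(B^\W,M^\W)$, gives $BM^\W\adm B^\W$. As $\prod_\W B_s$ is an intermediate field, we conclude, using Fact \ref{F:elementary} for the last extension, that
\[Bk_{M'}\adm BM^\W\adm\prod_\W B_s\adm M'.\qedhere\]
\end{proof}

\begin{corollary}\label{C:types}
Let $M_1,M_2\models T$.
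\begin{enumerate}
\item If $M_1\str M_2$, then $M_1\prec M_2$.
\item If $A\str M_1$ and $A\str M_2$, then $M_1\equiv_AM_2$.
\end{enumerate}
\end{corollary}
\begin{proof}
\textit{(1)} Use Proposition \ref{P:embedding} repeatedly to build $M_1\str M_2\str M_3\str\cdots$ with $M_n\prec M_{n+2}$. Both $M_1$ and $M_2$ are elementary substructures of the union.

\textit{(2)} Let $D$ be the free amalgam of $M_1$ and $M_2$ over $A$, and take $M'\succ M_1$ with $D\str M'$. Then $M_2\str M'$, so $M_2\prec M'$ by \textit{(1)}.
\end{proof}

\section{Stability}

\begin{theorem}\label{T:main}
Assume the geometric Lang conjecture and let $N$ be rich. Then $(N,\partial)$ is stable, $\partial\neq0$, the field $N$ is Hilbertian, and every linear system $\partial Y=GY$ over $N$ has a fundamental matrix in $N$.
\end{theorem}
\begin{proof}
We count types in $T$. Let $M\prec M'$ be models of $T$ and $a\in M'$. Put $F=Mk_{M'}$, so that $F\adm M'$. Expand $M'$ by predicates for $M$ and $F$, and take a countable elementary substructure $A$ of the expansion with $a\in A$. Put $M_0=A\cap M$. By elementarity,
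\[M_0\prec A,\qquad M_0\prec M,\qquad A\perp_{M_0}M,\qquad A\cap F=M_0k_A,\qquad A\perp_{M_0k_A}F.\]
Let $k=(k_Ak_M)^\alg\subseteq k_{M'}$. Then $D=AMk$ is the free amalgam of $A$ and $M$ over $M_0$.

We claim that $D\str M'$. Since $M_0k_A\subseteq Mk\subseteq F$, we have $D\perp_{Mk}F$. Together with $Mk\perp_kk_{M'}$, this gives $D\perp_kk_{M'}$. Moreover $Dk_{M'}=AF\adm M'$ by Proposition \ref{P:local}. This proves the claim.

By Corollary \ref{C:types}(2), $\tp(a/M)$ is determined by the isomorphism type of $(D,a)$ over $M$. By uniqueness of the free amalgam, it is therefore determined by the countable set $M_0\subseteq M$ and the isomorphism type of the countable structure $(A,a)$ over $M_0$. So there are at most $|M|^{\aleph_0}$ types over $M$. Hence $T$ is stable, and so is its reduct to the language of differential fields.

For the other assertions, let $A\in\KK_0$ be countable with $A\str N$, and large enough to contain the coefficients of the equations considered. Let $t$ be transcendental over $A$ and set $\partial t=1$. By richness we may assume that $A(t)\str N$; in particular $\partial\neq0$. Suppose that $f\in A[X,Y]$ is irreducible over $N$ and of positive degree in $Y$. Then $f(t,Y)$ is irreducible over $A(t)$, and it remains irreducible over the regular extension $N$. Hence $N$ is Hilbertian.

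Finally, let $G$ be a square matrix over $A$ and $Y$ a matrix of indeterminates of the same size. Extend $\partial$ to $A(Y)$ by $\partial Y=GY$. This extension is purely transcendental, so it embeds in $N$ over $A$. The image of $Y$ is a fundamental matrix.
\end{proof}

\begin{remark}
Let $C$ be the field of constants of $N$. By Theorem \ref{T:constants}, $C$ is a proper definable subfield with the same absolute Galois group as $N$. By Lemma \ref{L:powers}, the infinite group $N^\times/(N^\times)^2$ is definably isomorphic to $C^\times/(C^\times)^2$. Thus the generic type of $N$ is not foreign to the constants, in contrast with differentially closed fields.
\end{remark}

\begin{remark}\label{R:aut}
Hrushovski showed that a non-trivial definable automorphism of a superstable field has a finite fixed field \cite[Proposition 3]{Hru89}. We do not know whether a stable field of characteristic $0$ can have a definable automorphism of infinite order. Our proof does not adapt, because Step 3 of Proposition \ref{P:embedding} approximates an arbitrary differential extension by finitely generated field extensions. Automorphisms allow no such approximation: if $\sigma(x)=x^2$ and $x$ is transcendental, then $x$ has roots of every order $2^n$.
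\end{remark}

\begin{thebibliography}{CFTTWY26}

\bibitem[Abr97]{Abr} D. Abramovich, \emph{A high fibered power of a family of varieties of general type dominates a variety of general type}, Invent. Math. 128 (1997), 481--494.

\bibitem[Blu68]{Blum} L. Blum, \emph{Generalized algebraic theories: a model theoretic approach}, Ph.D. thesis, MIT, 1968.

\bibitem[CHM97]{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997), 1--35.

\bibitem[CS80]{ChSh} G. Cherlin and S. Shelah, \emph{Superstable fields and groups}, Ann. Math. Logic 18 (1980), 227--270.

\bibitem[CFTTWY26]{new} G. Conant, J. Freitag, C. Terry, C.-M. Tran, E. Walsberg and J. Ye, \emph{A new stable field}, arXiv:2612.31953.

\bibitem[CFTY26]{CFTY} G. Conant, J. Freitag, C. Terry and J. Ye, \emph{Progress on the stable fields conjecture}, arXiv:2611.31356.

\bibitem[FKM26]{FKM} A. Fornasiero, E. Kaplan and A. Matthews, \emph{Geometric fields, ranks, and generic derivations}, arXiv:2605.22725.

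\bibitem[FT]{FT} A. Fornasiero and G. Terzo, \emph{Generic derivations on algebraically bounded structures}, J. Symb. Log.

\bibitem[Hru89]{Hru89} E. Hrushovski, \emph{On superstable fields with automorphisms}, in: The Model Theory of Groups, Notre Dame Math. Lectures 11, 1989, 186--191.

\bibitem[Hru93]{Hru93} E. Hrushovski, \emph{A new strongly minimal set}, Ann. Pure Appl. Logic 62 (1993), 147--166.

\bibitem[HI03]{HI} E. Hrushovski and M. Itai, \emph{On model complete differential fields}, Trans. Amer. Math. Soc. 355 (2003), 4267--4296.

\bibitem[JTWY24]{JTWY} W. Johnson, C.-M. Tran, E. Walsberg and J. Ye, \emph{The \'etale-open topology and the stable fields conjecture}, J. Eur. Math. Soc. 26 (2024), 4033--4070.

\bibitem[JY26]{JY} W. Johnson and J. Ye, \emph{Strongly stable fields}, arXiv:2610.41430.

\bibitem[Mac71]{Mac} A. Macintyre, \emph{On $\omega_1$-categorical theories of fields}, Fund. Math. 71 (1971), 1--25.

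\end{thebibliography}
\end{document}
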